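\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Reg}{\mathrm{Regret}}

\title{A Short Proof of the Log-Squared Lower Bound for the\\ Multi-Secretary Problem via Exchange Arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the additive regret of the multi-secretary problem when the value distribution has a gap in its support. \citet{Zhang2026} proved that, for a mixture of two separated uniform distributions at the critical capacity, every online policy has regret $\Omega((\log T)^2)$, which matches the known upper bounds. That proof builds a subsolution of the Bellman recursion and verifies it in four regimes. We give a short elementary proof that uses no dynamic programming. One exchange argument shows that a policy with small regret must accept, in expectation, at least order $\sqrt{s\log s}$ values from below the gap during the last $s$ periods, for all $s$ in a wide range. A second shows that accepting such a value with probability $u$ in a late period costs order $u^2$. Hardy's inequality combines the two statements. In the appendix, the same two exchanges recover Zhang's companion bound for densities that vanish at the gap.
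\end{abstract}

\section{Introduction}\label{sec:intro}

The multi-secretary problem presents $T$ independent values from a known distribution $F$, one at a time. Each must be accepted or rejected on arrival, and at most $k$ may be accepted. A prophet who sees the whole sequence collects the $k$ largest values. The regret is the expected amount by which the best online policy falls short of the prophet.

How fast the regret grows is decided by the shape of $F$ near the acceptance threshold. It stays bounded for finitely supported $F$ \citep{ArlottoGurvich2019}, and it has order $\log T$ for a uniform distribution \citep{Lueker1998,Bray2025}. When the support consists of separated intervals on which the density is bounded above and below, \citet{BesbesKanoriaKumar2025} and \citet{JiangMaZhang2025} give policies with regret $O((\log T)^2)$. \citet{BesbesKanoriaKumar2025} also treat densities that vanish at the gap like the $\beta$-th power of the distance, for which the regret is polynomial in $T$.

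\citet{Zhang2026} showed that the log-squared rate cannot be improved. If $F$ is a mixture of two separated uniform distributions and $q$ is the mass of the upper one, then the regret at capacity $\lfloor qT\rfloor$ is $\Omega((\log T)^2)$. The proof, which to our knowledge is the only one so far, constructs a \emph{Bellman certificate}. This is a time-dependent function, assembled from five pieces and a cutoff, that is shown to satisfy the Bellman inequality by finite-difference expansions and order-statistic estimates in four regions of the state space. A second certificate gives the sharp bound for $\beta>0$ at a shifted capacity.

We reprove the log-squared bound for every two-uniform mixture, at the same capacity and with an explicit constant. The whole argument is in Sections~\ref{sec:framework} and~\ref{sec:uniform}. Its only outside inputs are the Berry--Esseen theorem and the inequalities of Chebyshev, Jensen and Cauchy--Schwarz. The bound for $\beta>0$ follows from the same lemmas in half a page. Table~\ref{tab:summary} lists the two results.

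\begin{table}[ht]
\centering
\caption{The two lower bounds of \citet{Zhang2026} and their new proofs.}
\label{tab:summary}
\small
\begin{tabular}{llll}
\toprule
Case & Capacity & Order of the lower bound & New proof\\
\midrule
Two uniforms & $\lfloor qT\rfloor$ & $(\log T)^2$ & Theorem~\ref{thm:main}\\
Gap, $\beta>0$ & $qT+\Theta(\sqrt{T\log T})$ & $T^{\frac{\beta}{2(\beta+1)}}(\log T)^{\frac{\beta+2}{2(\beta+1)}}$ & Theorem~\ref{thm:beta}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Lower bounds by exchange arguments}

Call a value \emph{low} or \emph{high} according to its side of the gap. Fix a policy, and let $u_t$ be the unconditional probability that it accepts a low value when $t$ periods remain. The proof works with this deterministic sequence.

Look at the moment when $s$ periods remain, with $s$ much smaller than $T$, and let $\ell$ be a small multiple of $\sqrt{s\log s}$. With probability about one half, the earlier periods have brought so few high values that the policy faces a dilemma. Either it has already accepted $\ell$ low values, or it still holds at least $qs+\ell$ units of capacity. In the first case it risks a surge of high values that it must turn away. The surge has probability at least $s^{-1/4}$ and costs order $\ell$, so the expected loss is polynomial in $s$. A good policy therefore keeps the spare capacity, and must later spend it on low values. This gives
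\[
        u_1+\cdots+u_s\gtrsim\sqrt{s\log s},\qquad T^{1/4}\le s\le T^{1/2}.
\]
To accept a low value with probability $u_t$, the policy must reach a distance of order $u_t$ below the gap, while the prophet's cutoff is only $O(T^{-1/2})$ below it. The loss is of order $u_t^2$. By Hardy's inequality, and up to an additive constant,
\[
        \text{regret}\ \gtrsim\sum_{t\le\sqrt T}u_t^2
        \ \gtrsim\sum_{s\le\sqrt T}\Bigl(\frac{u_1+\cdots+u_s}{s}\Bigr)^2
        \ \gtrsim\sum_{T^{1/4}\le s\le T^{1/2}}\frac{\log s}{s}
        \ \asymp(\log T)^2 .
\]

\subsection{Additional related literature}

Confronting a policy with two possible futures is a familiar way to bound regret from below. \citet{ArlottoGurvich2019} do so for an example of Kleinberg, and \citet{BesbesKanoriaKumar2025} do so for their polynomial lower bound. The closest precedent for Lemma~\ref{lem:gap} is a step in the $\Omega(\log T)$ bound of \citet{Bray2025}. He swaps values accepted before a given period for values rejected after it, and concludes that a policy with small regret rarely runs short of capacity. We apply that swap across the gap, on an event of polynomially small probability.

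The scale $\sqrt{s\log s}$ is the one on which the certificate of \citet{Zhang2026} is built, and that paper also obtains binomial tail bounds from the Berry--Esseen theorem, as we do in Lemma~\ref{lem:binomial}. What we add is the reduction to the partial sums of $(u_t)$ and their combination by Hardy's inequality. This removes the need for a Bellman recursion, for the myopic-regret decomposition of \citet{VeraBanerjee2021}, and for any knowledge of the optimal policy.

\subsection{Organization}

Section~\ref{sec:model} fixes notation. Section~\ref{sec:framework} proves the two exchange lemmas and a binomial estimate. Section~\ref{sec:uniform} deduces the log-squared bound. Appendix~\ref{app:beta} handles vanishing densities.

\section{Model setup}\label{sec:model}

Let $0\le a_1<b_1<a_2<b_2$ and $q\in(0,1)$, and put
\[
        p:=1-q,\qquad \sigma:=\sqrt{pq},\qquad G:=a_2-b_1.
\]
The values are i.i.d.\ with law $F=pF_-+qF_+$, where $F_-$ is supported on $[a_1,b_1]$ (the low values) and $F_+$ on $[a_2,b_2]$ (the high values). We number the periods \emph{backward}. The values arrive in the order $V_T,V_{T-1},\ldots,V_1$, so the last $s$ periods are $t=1,\ldots,s$.

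Let $1\le k\le T$. A policy chooses $A_t\in\{0,1\}$ as a function of $V_T,\ldots,V_t$, and possibly of an independent random seed, subject to $\sum_tA_t\le k$. It earns $\ALG:=\sum_tA_tV_t$. Write $\OPT$ for the sum of the $k$ largest values. The regret of the policy and the optimal regret are
\[
        R:=\E[\OPT-\ALG],\qquad \Reg(T,k;F):=\inf_{\text{policies}}R.
\]
We consider only policies that accept \emph{exactly} $k$ values. This loses nothing: any policy can be altered to accept everything once its remaining capacity equals the number of remaining periods, and this does not decrease $\ALG$.

For a given policy, define
\[
        u_t:=\Prob(A_t=1,\ V_t\text{ is low}),\qquad U_s:=u_1+\cdots+u_s.
\]
Thus $U_s$ is the expected number of low values accepted in the last $s$ periods. Let $N_s\sim\mathrm{Bin}(s,q)$ be the number of high values in those periods, and let $H$ be the $k$-th largest of all $T$ values. Thresholds implicit in the phrase ``for large $T$'' never depend on the policy.

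\section{Common exchange framework}\label{sec:framework}

If some accepted values are exchanged for equally many rejected ones, the result is again a set of $k$ values. On every sample path, the gain from such an exchange is therefore at most $\OPT-\ALG$. We use this observation twice.

\subsection{Exchanges across the gap}

\begin{lemma}[Spare capacity or large regret]\label{lem:gap}
Let $1\le s<T$ and $\ell>0$ be such that $\Prob(N_s\ge qs+2\ell)>0$. Every policy satisfies
\[
        U_s+\frac{R}{G\,\Prob(N_s\ge qs+2\ell)}\ \ge\ \ell\,\Prob(N_T-N_s\le k-qs-2\ell).
\]
\end{lemma}

\begin{proof}
Let $K$ be the capacity left when $s$ periods remain, and let $E:=\{N_T-N_s\le k-qs-2\ell\}$. Both are determined before the last $s$ periods, so they are jointly independent of $N_s$.

The policy accepts exactly $K$ of the last $s$ values, and at least $(K-N_s)^+$ of these are low. Jensen's inequality, conditionally on $K$, gives
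\begin{equation}\label{eq:spare}
        U_s\ge\E(K-N_s)^+\ge\E(K-qs)^+\ge\ell\,\Prob(K\ge qs+\ell).
\end{equation}

Now suppose that $E$ occurs and $K<qs+\ell$. In the first $T-s$ periods the policy accepted $k-K>k-qs-\ell$ values. At most $k-qs-2\ell$ of them were high, so more than $\ell$ were low. If also $N_s\ge qs+2\ell$, then the policy rejects at least $N_s-K>\ell$ high values in the last $s$ periods. Exchanging $\lceil\ell\rceil$ accepted low values for rejected high values gains at least $G\ell$. By independence,
\begin{equation}\label{eq:surge}
        \frac{R}{G\,\Prob(N_s\ge qs+2\ell)}\ge\ell\,\Prob\bigl(E\cap\{K<qs+\ell\}\bigr).
\end{equation}
The right sides of \eqref{eq:spare} and \eqref{eq:surge} add up to at least $\ell\,\Prob(E)$.
\end{proof}

\subsection{Exchanges at the offline cutoff}

\begin{lemma}[Loss below the cutoff]\label{lem:cutoff}
On every sample path, $\OPT-\ALG\ge\sum_{t=1}^TA_t(H-V_t)^+$.
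\end{lemma}

\begin{proof}
At least $k$ values are $\ge H$. If $j$ accepted values lie below $H$, then only $k-j$ values $\ge H$ are accepted, so at least $j$ are rejected. Exchange the $j$ accepted values below $H$ for $j$ of these.
\end{proof}

\subsection{Binomial estimates}

\begin{lemma}[Two tails]\label{lem:binomial}
Fix $\lambda\in(0,1)$ and let $N\sim\mathrm{Bin}(n,q)$. For all large $n$,
\[
        \Prob\bigl(N\le qn-\tfrac14\sigma\sqrt n\bigr)\ge\tfrac13
        \qquad\text{and}\qquad
        \Prob\bigl(N\ge qn+\lambda\sigma\sqrt{n\log n}\bigr)\ge n^{-\lambda^2}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be standard normal. The Berry--Esseen theorem \citep[Section XVI.5]{Feller1971} provides $C=C(q)$ such that $|\Prob(N\le qn+z\sigma\sqrt n)-\Prob(Z\le z)|\le C/\sqrt n$ for all real $z$. The first bound follows because $\Prob(Z\le-\frac14)>\frac25$. For the second, take $z=\lambda\sqrt{\log n}$. Then
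\[
        \Prob(Z>z)\ge\Prob(z<Z<z+1)\ge\frac{e^{-(z+1)^2/2}}{\sqrt{2\pi}}=n^{-\lambda^2/2-o(1)},
\]
which exceeds $n^{-\lambda^2}+C/\sqrt n$ for large $n$.
\end{proof}

\section{Mixture of two uniform distributions}\label{sec:uniform}

In this section $F_-$ and $F_+$ are uniform on $[a_1,b_1]$ and $[a_2,b_2]$, and $k=\lfloor qT\rfloor$. Write $L:=b_1-a_1$, let $f:=p/L$ be the density of $F$ on the lower interval, and put $m:=\lfloor\sqrt T\rfloor$.

\subsection{The number of late low acceptances}

\begin{proposition}[Partial sums]\label{prop:count}
For large $T$, every policy with $R\le(\log T)^3$ satisfies
\[
        U_s\ge\frac{\sigma}{16}\sqrt{s\log s}\qquad\text{for all integers } s\in[T^{1/4},T^{1/2}].
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:gap} with $\ell:=\frac14\sigma\sqrt{s\log s}$. Uniformly over the stated range, $\ell=o(\sqrt{T-s})$, so for large $T$
\[
        k-qs-2\ell\ \ge\ q(T-s)-1-2\ell\ \ge\ q(T-s)-\tfrac14\sigma\sqrt{T-s}.
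\]
Since $N_T-N_s\sim\mathrm{Bin}(T-s,q)$, Lemma~\ref{lem:binomial} with $\lambda=\frac12$ gives
\[
        \Prob(N_T-N_s\le k-qs-2\ell)\ge\tfrac13,\qquad \Prob(N_s\ge qs+2\ell)\ge s^{-1/4}.
\]
Finally, $R\le(\log T)^3\le(4\log s)^3$. Hence $U_s\ge\ell/3-s^{1/4}(4\log s)^3/G\ge\ell/4$ for large $T$.
\end{proof}

\subsection{The cost of late low acceptances}

\begin{proposition}[Quadratic cost]\label{prop:cost}
Every policy satisfies $\displaystyle R\ge\frac1{2f}\sum_{t=1}^mu_t^2-\frac1f$.
\end{proposition}

\begin{proof}
Since $(H-V_t)^+\ge(b_1-V_t)^+-(b_1-H)^+$, the terms $t\le m$ in Lemma~\ref{lem:cutoff} give
\begin{equation}\label{eq:split}
        R\ge\sum_{t=1}^m\E\bigl[A_t(b_1-V_t)^+\bigr]-m\,\E(b_1-H)^+ .
\end{equation}
The interval $[b_1-x,b_1]$ has mass at most $fx$. Therefore
\[
        \E\bigl[A_t(b_1-V_t)^+\bigr]
        =\int_0^\infty\Prob(A_t=1,\ V_t<b_1-x)\dd x
        \ge\int_0^\infty(u_t-fx)^+\dd x=\frac{u_t^2}{2f}.
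\]
The event $\{H<b_1-x\}$ says that fewer than $k$ values are $\ge b_1-x$. For $0<x\le L$, the number of such values is binomial with mean $(q+fx)T\ge k+fxT$ and variance at most $T/4$. By Chebyshev's inequality the event has probability at most $1/(4f^2x^2T)$. For $x>L$ it has probability zero. Thus
\[
        \E(b_1-H)^+\le\int_0^\infty\min\Bigl\{1,\frac1{4f^2x^2T}\Bigr\}\dd x=\frac1{f\sqrt T}.
\]
Substitute both estimates into \eqref{eq:split} and use $m\le\sqrt T$.
\end{proof}

\subsection{The lower bound}

The two propositions are linked by Hardy's inequality \citep[Theorem 326]{HLP1952}. We recall its classical proof, which is due to Elliott.

\begin{lemma}[Hardy's inequality]\label{lem:hardy}
For real $u_1,\ldots,u_m$ with partial sums $U_s$, one has $\sum_{s=1}^m(U_s/s)^2\le4\sum_{t=1}^mu_t^2$.
\end{lemma}

\begin{proof}
Put $w_s:=U_s/s$ and $w_0:=0$. Then $u_s=sw_s-(s-1)w_{s-1}$, so
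\[
        2w_su_s-w_s^2=(2s-1)w_s^2-2(s-1)w_sw_{s-1}\ge sw_s^2-(s-1)w_{s-1}^2 .
\]
The right side telescopes to $mw_m^2\ge0$. Hence $\sum w_s^2\le2\sum w_su_s\le2(\sum w_s^2)^{1/2}(\sum u_s^2)^{1/2}$.
\end{proof}

\begin{theorem}[Two-uniform mixture]\label{thm:main}
Let $F=(1-q)\,\mathrm{Unif}[a_1,b_1]+q\,\mathrm{Unif}[a_2,b_2]$, where $0\le a_1<b_1<a_2<b_2$ and $0<q<1$. For all sufficiently large $T$,
\[
        \Reg(T,\lfloor qT\rfloor;F)\ge c\,(\log T)^2,\qquad c:=10^{-5}\,q\,(b_1-a_1).
\]
\end{theorem}

\begin{proof}
Take $T$ large and fix a policy. If $R>(\log T)^3$, then $R\ge c(\log T)^2$. Otherwise Proposition~\ref{prop:cost}, Lemma~\ref{lem:hardy} and Proposition~\ref{prop:count} give, in this order,
\[
        R+\frac1f\ \ge\ \frac1{2f}\sum_{t=1}^mu_t^2
        \ \ge\ \frac1{8f}\sum_{s=1}^m\Bigl(\frac{U_s}{s}\Bigr)^2
        \ \ge\ \frac{\sigma^2}{2048f}\sum_{T^{1/4}\le s\le T^{1/2}}\frac{\log s}{s}.
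\]
In the last sum, $\log s\ge\frac14\log T$ and $\sum1/s\ge\frac15\log T$. Since $\sigma^2/f=qL$, we obtain
\[
        R\ge\frac{qL}{40960}(\log T)^2-\frac1f\ge c(\log T)^2. \qedhere
\]
\end{proof}

\begin{remark}
The proof never uses the shape of $F_+$, so the theorem holds for an arbitrary distribution on the upper interval. The gap width $G$ affects only how large $T$ must be.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Each logarithm in Theorem~\ref{thm:main} has its own source. The gap forces a good policy to guard against surges of polynomially small probability, which enlarges its spare capacity from $\sqrt s$ to $\sqrt{s\log s}$. Because the cost of using that capacity is quadratic, this contributes one factor of $\log T$. The other factor counts the time scales on which the cost is paid.

\appendix

\section{The gapped vanishing-density lower bound, $\beta>0$}\label{app:beta}

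This appendix is not needed for Theorem~\ref{thm:main}. It reproves the companion result of \citet[Appendix D]{Zhang2026}, for which a single time scale suffices. That paper imposes the following condition at both edges of the gap. We need it only at the lower edge.

\begin{assumption}[Mass below the gap]\label{ass:edge}
Let $\mu(x):=\Prob(b_1-x\le V_1\le b_1)$. There are constants $c_1,c_2>0$ such that $c_1x^{\beta+1}\le\mu(x)\le c_2x^{\beta+1}$ for all small $x>0$.
\end{assumption}

\begin{theorem}[Shifted capacity]\label{thm:beta}
Let Assumption~\ref{ass:edge} hold with $\beta>0$. For every sufficiently small $\alpha>0$ there is $c_\alpha>0$ such that, for all large $T$,
\[
        \Reg\bigl(T,\lfloor qT+\alpha\sigma\sqrt{T\log T}\rfloor;F\bigr)
        \ge c_\alpha\,T^{\frac{\beta}{2(\beta+1)}}(\log T)^{\frac{\beta+2}{2(\beta+1)}}.
\]
\end{theorem}

\begin{proof}
Put $\theta:=1/(\beta+1)$, so that the claimed order is $g(T):=T^{(1-\theta)/2}(\log T)^{(1+\theta)/2}$. Fix $\alpha$ with $5\alpha^2<\theta$, take $T$ large, and set
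\[
        \ell:=\tfrac12\alpha\sigma\sqrt{T\log T},\qquad k=\lfloor qT+2\ell\rfloor,\qquad s:=\lceil5\alpha^2T/\theta\rceil .
\]
It suffices to consider a policy with $R\le g(T)$.

\emph{The number of low acceptances.} We have $k-qs-2\ell\ge q(T-s)-1$ and $2\ell\le\frac12\sqrt\theta\,\sigma\sqrt{s\log s}$. Lemma~\ref{lem:gap}, together with Lemma~\ref{lem:binomial} for $\lambda=\frac12\sqrt\theta$, gives
\[
        U_s\ge\ell/3-T^{\theta/4}g(T)/G\ge\ell/4 .
\]
Define $x>0$ by $c_2(2x)^{\beta+1}=\ell/(8s)$, so that $x\asymp(\log T/T)^{\theta/2}\to0$. Let $Y$ count the values below $b_1-2x$ that are accepted in the last $s$ periods. Then $\E Y\ge U_s-s\mu(2x)\ge\ell/8$.

\emph{The offline cutoff.} Since $s\le6\alpha^2T/\theta$,
\[
        T\mu(x)\ge c_1Tx^{\beta+1}=\frac{c_1}{2^{\beta+1}c_2}\cdot\frac{T\ell}{8s}
        \ge\frac\kappa\alpha\sqrt{T\log T},
        \qquad \kappa:=\frac{c_1\theta\sigma}{96\cdot2^{\beta+1}c_2}.
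\]
Let $\alpha$ be so small that $\kappa/\alpha\ge\alpha\sigma+1$. The number of values $\ge b_1-x$ is then binomial with mean $qT+T\mu(x)\ge k+\sqrt{T\log T}$. A binomial variable with $T$ trials falls $y$ or more below its mean with probability at most $e^{-2y^2/T}$ \citep{Hoeffding1963}. Hence $\Prob(H<b_1-x)\le T^{-2}$.

\emph{The loss.} On the event $\{H\ge b_1-x\}$, Lemma~\ref{lem:cutoff} gives $\OPT-\ALG\ge xY$. As $Y\le T$,
\[
        R\ge x\bigl(\E Y-T\,\Prob(H<b_1-x)\bigr)\ge x\bigl(\ell/8-1/T\bigr)\asymp g(T),
\]
where the implied constants depend only on $F$ and $\alpha$.
\end{proof}

\end{document}
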